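\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}

\def\Mbar{\bar{M}}
\def\Nbar{\bar{N}}
\def\Vbar{\bar{V}}
\def\Wbar{\bar{W}}
\def\CG{{\mathcal{G}}}
\def\CS{{\mathcal{S}}}
\def\add{\operatorname{add}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\gr{\operatorname{gr}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\sHom{\underline{\operatorname{Hom}}}
\def\id{\operatorname{id}\nolimits}
\def\mMod{\text{-}\mathrm{mod}}
\def\mstab{\text{-}\mathrm{stab}}
\def\opp{{\mathrm{opp}}}
\def\rad{\operatorname{rad}\nolimits}
\def\soc{\operatorname{soc}\nolimits}
\def\iso{\xrightarrow{\sim}}

\title{Radical filtrations and stable equivalences}
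\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Consider a stable equivalence from a self-injective algebra $B$ to a
self-injective algebra $A$, and let $\CS$ be the set of $A$-modules to which
the simple $B$-modules are sent. How much of $B$ is visible in the pair
$(A,\CS)$? For equivalences given by bimodules, a theorem of Linckelmann
\cite{Li} implies that this pair determines the Morita class of $B$, without
saying how to find it. Rickard and Rouquier \cite[Theorem 4.23]{RR} build from
$(A,\CS)$ a graded category $\CG$ of filtered $A$-modules and show that it
recovers $\gr(B\mMod)$, and hence the radically graded algebra $\gr B$ when
$B$ is basic. We give a short proof of their theorem. It works for any
triangle equivalence of stable categories, over any field.

The only earlier proof we know is the original one. It rests on a structure
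theory for modules filtered by $\CS$, developed in \cite[\S 4.2]{RR}: stable
decompositions are lifted, ``projective remainders'' are controlled, and
minimal filtrations are shown to be unique up to automorphism. Filtrations of
this kind have also been studied under the name of simple-minded systems, by
Koenig and Liu \cite{KL} and by Dugas \cite{Du}. We need none of this theory.
We carry a whole filtered module across the equivalence, one extension at a
time, and show that being radical is, on both sides, the same injectivity
condition on the classes in $\Ext^1$ linking consecutive layers. Projective
summands are dealt with by one comparison of dimensions, since the radical of
a $B$-module has none. The injectivity condition also determines the
composition in $\CG$.

Several ideas come from \cite{RR}, although no result of that paper is used.
Extensions are lifted through an exact functor in \cite[Proposition 4.3]{RR}.
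Our condition (R) repackages conditions (iii) and (iv) of \cite[\S 3.1]{RR},
and Lemma \ref{maps}(ii) does the work of \cite[Lemmas 3.1 and 4.21]{RR}.
The case of an arbitrary triangle equivalence between split algebras is
implicit in \cite[Proposition 4.25]{RR}. What is new is the argument, in
particular the direct proof of Proposition \ref{radical}.

\section{Notations}
We work over a field $k$. Algebras and modules are finite dimensional,
modules are left modules and functors are $k$-linear. We write $\add\CS$ for
the class of modules isomorphic to finite direct sums of members of $\CS$,
and $\Omega X$ for the kernel of a projective cover $P_X\to X$.

For an algebra $B$, we put $\gr B=\bigoplus_i\rad^iB/\rad^{i+1}B$. The graded
category $\gr(B\mMod)$ has the $B$-modules as objects, and its morphisms of
degree $i$ from $V$ to $W$ form the space
$\Hom_B(V,\rad^iW)/\Hom_B(V,\rad^{i+1}W)$.

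Let $A$ be self-injective. Morphism spaces in the stable category $A\mstab$
are written $\sHom$. A map is {\em projective} if it factors through a
projective module. A module is {\em projective-free} if it has no non-zero
projective direct summand. We use four standard facts.

\begin{itemize}
\item[(a)] There is a natural isomorphism $\Ext^1(Z,X)\simeq\sHom(Z,X[1])$.
An exact sequence $0\to X\to Y\to Z\to 0$ gives a distinguished triangle whose
third map is the class of the sequence \cite[\S I.2]{Ha}.

\item[(b)] Given $X\subseteq X'$ and a surjection $\pi:Y'\to Y$, every
projective map $X\to Y$ has the form $\pi p|_X$ with $p:X'\to Y'$ projective.
This holds because projective modules are injective.

\item[(c)] Let $X$ be projective-free. A surjection $X\to Y\neq0$ is not
projective, as it would otherwise lift to a surjection onto $P_Y$. By
Fitting's lemma, projective endomorphisms of $X$ are nilpotent. So a map to $X$
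with a stable right inverse is split surjective, and a map from $X$ with a
stable left inverse is split injective.

\item[(d)] The radical of any module is projective-free, since a projective
submodule is a direct summand of the whole module.
\end{itemize}

\section{Transport of filtrations}
\subsection{Images of simple modules}
The following setting is fixed for the rest of the paper.

\begin{hyp}
\label{setting}
$A$ and $B$ are self-injective algebras, no simple $B$-module is projective,
and $F:B\mstab\iso A\mstab$ is a triangle equivalence.
\end{hyp}

For each simple $B$-module $L$, up to isomorphism, let $S_L$ be a
projective-free $A$-module stably isomorphic to $F(L)$. Let $\CS=\{S_L\}_L$.
By (c), no non-zero map between semisimple $B$-modules is projective.
Therefore $F$ identifies the category of semisimple $B$-modules with the full
subcategory of $A\mstab$ on $\add\CS$. In particular, each $S_L$ is
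indecomposable.

\begin{lemma}
\label{split}
Let $Y,Y'\in\add\CS$ and $S\in\CS$. Non-projective maps $Y\to S$ and
surjections $Y'\to Y$ are split surjective, with kernel in $\add\CS$.
\end{lemma}

\begin{proof}
By (c) and the Krull--Schmidt theorem, it is enough to find stable right
inverses. For a non-projective map $Y\to S$, one exists by semisimplicity.
If a surjection $q:Y'\to Y$ has none, semisimplicity gives a non-projective map
$u:Y\to T$ with $T\in\CS$ and $uq$ projective. By the first case $u$ is
surjective. So $uq$ is a projective surjection, contrary to (c).
\end{proof}

\subsection{Matching}
A {\em filtered module} is a module $M$ with a chain of submodules
$M=M_0\supseteq M_1\supseteq\cdots$, zero from some point on. Its {\em layers}
are the $\Mbar_i=M_i/M_{i+1}$, and its {\em tower} is the family of
distinguished triangles
$$\Delta_i(M):\quad M_{i+1}\longrightarrow M_i\xrightarrow{\ \pi_i\ }\Mbar_i
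\xrightarrow{\ \delta_i\ }M_{i+1}[1]\qquad(i\ge0).$$
We filter $M_i$ by $M_i\supseteq M_{i+1}\supseteq\cdots$. An $A$-module
filtered with layers in $\add\CS$ is {\em $\CS$-filtered}, and an $A$-module
admitting such a filtration is {\em filtrable}.

Let $V$ be a filtered $B$-module with semisimple layers and $M$ an
$\CS$-filtered $A$-module. We say that $V$ and $M$ {\em match} if there are
stable isomorphisms $\alpha_i:F(V_i)\iso M_i$ and
$\beta_i:F(\Vbar_i)\iso\Mbar_i$ such that $(\alpha_{i+1},\alpha_i,\beta_i)$ is an
isomorphism of triangles $F\Delta_i(V)\iso\Delta_i(M)$ for every $i$.

\begin{lemma}
\label{match}
Every filtered $B$-module with semisimple layers matches an $\CS$-filtered
$A$-module, and conversely.
\end{lemma}

\begin{proof}
Given $V$, put $M_i=0$ for $i\gg0$ and proceed by descending induction.
Suppose $M_{i+1}$ and $\alpha_{i+1}$ have been constructed. Choose
$\Mbar_i\in\add\CS$ and a stable isomorphism $\beta_i:F(\Vbar_i)\iso\Mbar_i$.
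Let $M_i$ be the extension of $\Mbar_i$ by $M_{i+1}$ with class
$\alpha_{i+1}[1]\,F(\delta_i)\,\beta_i^{-1}$. Then $\alpha_{i+1}$ and $\beta_i$
can be completed to an isomorphism of triangles, which provides $\alpha_i$.
For the converse, argue in the same way with a quasi-inverse of $F$.
\end{proof}

For a $B$-module $V$, put $w(V)=\sum_L[V:L]\dim S_L$, where $[V:L]$ is the
composition multiplicity. Stably isomorphic projective-free modules are
isomorphic. So, adding up the layers, we find that
\begin{equation}
\label{weight}
\dim M_i=w(V_i)\quad\text{whenever $V$ and $M$ match.}
\end{equation}

\subsection{Radical filtrations}
Following \cite{RR}, we call the filtration of an $\CS$-filtered module $M$
{\em $\CS$-radical} if each $M_{i+1}$ is minimal among the filtrable submodules
$N\subseteq M_i$ with $M_i/N\in\add\CS$. Every filtrable module has an
$\CS$-radical filtration, obtained by choosing such minimal submodules in turn.

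For a filtered module $M$, let
$$c_i(M)=\pi_{i+1}[1]\,\delta_i\in\Ext^1(\Mbar_i,\Mbar_{i+1}).$$
This is the class of the extension $M_i/M_{i+2}$. When $M$ is $\CS$-filtered,
consider the condition
\begin{itemize}
\item[(R)] for all $i\ge0$ and $S\in\CS$, the map
$$\sHom(\Mbar_{i+1},S)\to\Ext^1(\Mbar_i,S),\qquad u\mapsto u[1]\,c_i(M)$$
is injective.
\end{itemize}
The class $u[1]\,c_i(M)$ vanishes exactly when $u\pi_{i+1}:M_{i+1}\to S$
extends to $M_i$. For filtered $B$-modules with semisimple layers, we define
(R) in the same way, using the simple modules in place of $\CS$.

\begin{prop}
\label{radical}
Suppose that $V$ and $M$ match. The following are equivalent:
\begin{itemize}
\item[(i)] $V_i=\rad^iV$ for all $i$;
\item[(ii)] $M$ satisfies {\rm(R)};
\item[(iii)] the filtration of $M$ is $\CS$-radical.
\end{itemize}
When they hold, every map from $M_i$ to a module in $\add\CS$ has projective
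restriction to $M_{i+1}$.
\end{prop}

\begin{proof}
Since $V_{i+1}\supseteq\rad V_i$, condition (i) says that every map from $V_i$
to a simple module vanishes on $V_{i+1}$. Through the matching, (i) therefore
implies the last assertion.

\smallskip
(i)$\Leftrightarrow$(ii). Condition (R) depends only on the tower, so it holds
for $M$ if and only if it holds for $V$. Under (i), a map $V_{i+1}\to L$ to a
simple module that extends to $V_i$ is zero, so $V$ satisfies (R). If (i) fails,
there are $i$ and a map $f:V_i\to L$, with $L$ simple and $f(V_{i+1})\ne0$. Take
$j>i$ maximal with $f(V_j)\neq0$. Then $f|_{V_j}=u\pi_j$ with $u\neq0$, and this
map extends to $V_{j-1}$. So (R) fails.

\smallskip
(iii)$\Rightarrow$(ii). Suppose $u:\Mbar_{i+1}\to S$ is not projective and
$u\pi_{i+1}$ extends to $f:M_i\to S$. By Lemma \ref{split}, $u$ is surjective and
$N=\ker(u\pi_{i+1})$ is a proper filtrable submodule of $M_{i+1}$. It is the
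kernel of the surjection $(\pi_i,f):M_i\to\Mbar_i\oplus S$, so $M_{i+1}$ is not
minimal.

\smallskip
(i)$\Rightarrow$(iii). Let $N\subseteq M_{i+1}$ be filtrable with
$M_i/N\in\add\CS$, and put $Y=M_{i+1}/N$. By Lemma \ref{split}, the sequence
$$0\to Y\to M_i/N\to\Mbar_i\to0$$
splits and $Y\in\add\CS$. Thus the quotient map $M_{i+1}\to Y$ extends to $M_i$,
and it is projective by the first paragraph. The triangle
$N\to M_{i+1}\to Y\to N[1]$ now shows that $M_{i+1}$ is a direct summand of $N$
in $A\mstab$.

Give $N$ an $\CS$-filtration and match it with a $B$-module $U$. Then $V_{i+1}$
is a direct summand of $U$ in $B\mstab$. As $V_{i+1}=\rad V_i$ is
projective-free, it is a direct summand of $U$ as a module, by (c). So
(\ref{weight}) gives
$$\dim N=w(U)\ge w(V_{i+1})=\dim M_{i+1},$$
and $N=M_{i+1}$.
\end{proof}

\section{Reconstruction}
\subsection{Filtered maps}
A map $f:M\to N$ of filtered modules is {\em filtered} if $f(M_j)\subseteq N_j$
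for all $j$. We then write $\phi_j(f)\in\sHom(\Mbar_j,\Nbar_j)$ for the stable
class of the induced map on layers.

\begin{lemma}
\label{maps}
Let $M$ and $N$ be $\CS$-filtered, the filtration of $M$ being $\CS$-radical.
Write $\pi'_i$ for the projection $N_i\to\Nbar_i$.
\begin{itemize}
\item[(i)] An element $g\in\sHom(\Mbar_0,\Nbar_0)$ equals $\phi_0(f)$ for some
filtered map $f:M\to N$ if and only if $g\pi_0$ factors through $\pi'_0$ in
$A\mstab$.
\item[(ii)] For $f:M\to N$ filtered, $(\phi_j(f))_j$ is the only sequence of
elements $g_j\in\sHom(\Mbar_j,\Nbar_j)$ with $g_0=\phi_0(f)$ and
\begin{equation}
\label{recursion}
g_{j+1}[1]\,c_j(M)=c_j(N)\,g_j\qquad(j\ge0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{match}, we may apply Proposition \ref{radical} to $M$.

(i) The condition is clearly necessary. Assume it holds, and represent $g$ by
a module map. By (b), there is $f:M\to N$ with $\pi'_0f=g\pi_0$ as module maps.
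In particular $f(M_1)\subseteq N_1$. Suppose that $f(M_j)\subseteq N_j$ for
$j\le i$, where $i\ge1$. The map $\pi'_if:M_i\to\Nbar_i$ has projective
restriction to $M_{i+1}$, by Proposition \ref{radical}. By (b), it agrees on
$M_{i+1}$ with $\pi'_ip$ for some $p:M\to N_i$. Then $f-p$ still induces $g$, and
sends $M_j$ into $N_j$ for $j\le i+1$. After finitely many such corrections, $f$
is filtered.

(ii) The map $f$ induces a morphism of extensions
$M_j/M_{j+2}\to N_j/N_{j+2}$, so the $\phi_j(f)$ satisfy (\ref{recursion}).
By (R), that equation determines $g_{j+1}$ from $g_j$.
\end{proof}

\subsection{The graded category}
We recall the category $\CG$ of \cite[\S 4.3.2]{RR}.

$\bullet$ An object is an $A$-module equipped with an $\CS$-radical filtration.

$\bullet$ The morphisms of degree $i\ge0$ from $M$ to $N$ are the elements
$\phi_0(f)\in\sHom(\Mbar_0,\Nbar_i)$, where $f:M\to N_i$ is filtered. They form a
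space $\Hom_\CG(M,N)_i$, and $\Hom_\CG(M,N)=\bigoplus_i\Hom_\CG(M,N)_i$.

$\bullet$ For filtered maps $f:M\to N_i$ and $h:K\to M_j$, the product of
$\phi_0(f)$ and $\phi_0(h)$ is $\phi_0(fh)=\phi_j(f)\phi_0(h)$. It does not depend
on the choice of $f$ and $h$, by Lemma \ref{maps}(ii).

\smallskip
From now on, $B$-modules carry their radical filtrations. By Lemma \ref{match}
and Proposition \ref{radical}, every $B$-module matches an object of $\CG$, and
every object of $\CG$ matches a $B$-module.

\begin{prop}
\label{equivalence}
Suppose that $V$ and $W$ match $M$ and $N$ respectively. The matchings induce
graded isomorphisms
$$\Hom_{\gr(B\mMod)}(V,W)\iso\Hom_\CG(M,N),$$
compatible with products and identities.
\end{prop}

\begin{proof}
The functor $F$ and the matchings give isomorphisms
$$\theta:\Hom_B(\Vbar_j,\Wbar_l)\iso\sHom(\Mbar_j,\Nbar_l)$$
that respect composition and identities. Every map $v:V\to W_i$ is filtered.
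The assignment $v\mapsto\phi_0(v)$ identifies $\Hom_B(V,W_i)/\Hom_B(V,W_{i+1})$
with the space of maps $g:\Vbar_0\to\Wbar_i$ such that $g\pi_0$ factors through
$W_i\to\Wbar_i$. By (b), it makes no difference to ask for this factorization in
$B\mstab$. So Lemma \ref{maps}(i), applied to $M$ and $N_i$, shows that $\theta$
sends this space onto $\Hom_\CG(M,N)_i$.

Suppose that $\theta\phi_0(v)=\phi_0(f)$, with $f:M\to N_i$ filtered. The
$\phi_j(v)$ satisfy (\ref{recursion}) for $V$ and $W_i$, so the $\theta\phi_j(v)$
satisfy it for $M$ and $N_i$. Hence $\theta\phi_j(v)=\phi_j(f)$ for all $j$, by
Lemma \ref{maps}(ii). As products on both sides are given by the formula
$\phi_j(-)\phi_0(-)$, they are preserved.
\end{proof}

\subsection{Projective modules}
It remains to locate in $\CG$ the indecomposable projective $B$-modules.

\begin{lemma}
\label{projectives}
Let $S=S_L\in\CS$. There is a projective $A$-module $Q_S$ such that
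$\Omega S\oplus Q_S$ is filtrable and $Q_S$ is isomorphic to a direct summand of
every other projective module with this property.

The module $P_S\oplus Q_S$ has an $\CS$-radical filtration whose term of index
$1$ is $\Omega S\oplus Q_S$. With any such filtration, it matches $P_L$.
\end{lemma}

\begin{proof}
Let $E$ be an object of $\CG$ matching $P_L$. It is stably zero, hence
projective, and $E/E_1\simeq S$. We can therefore write $E=P_S\oplus Q_S$ and
$E_1=\Omega S\oplus Q_S$ for some projective module $Q_S$.

Let $Q$ be projective with $K=\Omega S\oplus Q$ filtrable. Give $K$ an
$\CS$-radical filtration and match it with $U$. Since $K$ and $E_1$ are stably
isomorphic, so are $U$ and $\rad P_L$. By (c) and (d), $\rad P_L$ is a direct
summand of $U$. Proposition \ref{equivalence} then gives filtered maps
$a:E_1\to K$ and $b:K\to E_1$ with $\phi_0(ba)=\id$. By Lemma \ref{maps}(ii),
$\phi_j(ba)=\id$ for all $j$. By (c), $ba$ is bijective on each layer, hence
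bijective. So $E_1$ is a direct summand of $K$, and $Q_S$ is a direct summand of
$Q$ by the Krull--Schmidt theorem.

Finally, take any filtration as in the statement. A matching $B$-module is
stably zero and has head $L$, so it is isomorphic to $P_L$.
\end{proof}

Choose such a filtration for each $S\in\CS$ and put
$P_\CS=\bigoplus_{S\in\CS}(P_S\oplus Q_S)$. This filtered module matches
$\bigoplus_LP_L$, so it is an object of $\CG$ by Proposition \ref{radical}.

\begin{thm}
\label{main}
Under Hypothesis \ref{setting}, there is an equivalence of graded categories
$\gr(B\mMod)\iso\CG$. When $B$ is basic, there is an isomorphism of graded
algebras $\gr B\iso\End_\CG(P_\CS)^\opp$.
\end{thm}

\begin{proof}
Choose for each $B$-module a matching object of $\CG$. By Proposition
\ref{equivalence}, this defines a fully faithful graded functor. Any object $N$
of $\CG$ matches some $V$. The same proposition turns $\id_V$ into an isomorphism
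of degree $0$ between $N$ and the object chosen for $V$. So the functor is an
equivalence.

If $B$ is basic, then $P_\CS$ matches $\bigoplus_LP_L\simeq B$, and right
multiplication identifies $\gr B$ with $\End_{\gr(B\mMod)}(B)^\opp$.
\end{proof}

The opposite algebra appears only because we write maps on the left of left
modules. It is left implicit in \cite{RR}.

\begin{rem}
The construction can be carried out inside $A\mstab$. Consider any family of
distinguished triangles $M_{i+1}\to M_i\to\Mbar_i\to M_{i+1}[1]$ with
$\Mbar_i\in\add\CS$ and $M_i=0$ for $i\gg0$. By the induction used for Lemma
\ref{match}, it is isomorphic to the tower of an $\CS$-filtered module.
Proposition \ref{radical} recognizes the objects of $\CG$ from their towers, and
Lemma \ref{maps} computes morphisms and products from them. The summands
$P_S\oplus Q_S$ correspond to the towers satisfying (R) with $M_0=0$ and
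$\Mbar_0\simeq S$.
\end{rem}

\subsection{Bimodules}
We finish with the form of the theorem given in \cite[Theorem 4.23]{RR}. There
$B$ is split, that is, its simple modules have endomorphism ring $k$, and $F$
comes from an exact functor. What has to be checked is that simple modules are
sent to projective-free modules. This is due to Linckelmann
\cite[Theorem 2.1]{Li}; we include the short socle argument.

\begin{cor}
Let $A$ and $B$ be self-injective algebras, with $B$ split and without simple
projective modules. Let $X$ be an $(A,B)$-bimodule with no non-zero projective
direct summand, such that $X\otimes_B-$ is exact and induces an equivalence
$B\mstab\iso A\mstab$. Then the conclusions of Theorem \ref{main} hold for
$\CS=\{X\otimes_BL\}_L$.
\end{cor}

\begin{proof}
The induced equivalence is a triangle functor \cite[\S I.2]{Ha}, so it suffices
to show that each $X\otimes_BL$ is projective-free. Recall that the left and
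right socles of a self-injective algebra coincide. As $L$ embeds in $\soc B$,
exactness gives an embedding of $X\otimes_BL$ in $X\soc B$. If $X\otimes_BL$ has a
non-zero projective summand, it is not annihilated by $\soc A$. Hence $axb\neq0$
for some $a\in\soc A$, $x\in X$ and $b\in\soc B$.

Since $B$ is split, the radical of the self-injective algebra
$\Lambda=A\otimes B^\opp$ is generated by those of $A$ and $B$. So
$a\otimes b\in\soc\Lambda$. The map $\Lambda\to X$, $\lambda\mapsto\lambda x$, is
therefore non-zero on the simple socle of some indecomposable summand of
$\Lambda$. That summand embeds in $X$ and, being injective, splits off. This
contradicts the assumption on $X$.
\end{proof}

\end{document}
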